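\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dee}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\CF}{C_{\mathrm{FPI}}}
\newcommand{\br}[1]{\langle #1\rangle}

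\title{Exact Rates in Heavy-Tailed Sampling:\\ Proximal Samplers with Gaussian and Stable Oracles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the convergence rate of the proximal sampler with an $\alpha$-stable oracle, $0<\alpha<2$, for an arbitrary target distribution on $\R^d$. Up to constants depending only on $d$ and $\alpha$, the rate is given by an explicit formula that records how much the target exceeds the profile $|x|^{-d-\alpha}$ at each scale. It follows that the sampler has high accuracy if and only if a fractional Poincar\'e inequality holds, and if and only if the unit ball around $x$ has mass $O(|x|^{-d-\alpha})$. For generalized Cauchy targets with $\nu$ degrees of freedom, and their bounded perturbations, we prove matching bounds with dimension-free constants for all $\nu>0$ and $\alpha\in(0,2]$. From a warm start and with small step size $\eta$, accuracy $\varepsilon$ takes $\Theta(d\eta^{-1}\varepsilon^{-2/\nu})$ iterations with the Gaussian oracle. With a stable oracle it takes $\Theta(\eta^{-1}\varepsilon^{-(\alpha-\nu)/\nu})$ iterations if $\alpha>\nu$, and $\Theta(\eta^{-1}\log(1/\varepsilon))$ otherwise. This closes the gaps between the iteration bounds of He, Mousavi-Hosseini, Balasubramanian and Erdogdu (2024).
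\end{abstract}

\section{Introduction}

Distributions with polynomial tails are common in Bayesian and robust statistics \citep{gelman}, and they are difficult for Markov chains that move by small steps. Such a chain needs a long time to reach the distant regions that hold the last $\varepsilon$ of the mass. The proximal sampler of \citet{lst} is a convenient setting for studying this effect. It alternates between adding Gaussian noise and resampling from the posterior, and under a Poincar\'e inequality it has \emph{high accuracy}: it needs only $O(\log(1/\varepsilon))$ iterations \citep{ccsw}.

\citet{hmbe} showed that this property is lost on the generalized Cauchy densities $\pi_\nu\propto(1+|x|^2)^{-(d+\nu)/2}$. They also showed that $\alpha$-stable noise restores it whenever the target satisfies a fractional Poincar\'e inequality (FPI). Their bounds separate the two oracles but do not determine either rate. The Gaussian bound is one-sided. In the stable case with $\nu<\alpha$, the upper and lower exponents differ. For $\nu\ge\alpha$ the FPI constant is not estimated and a lower bound is left open. This leads to the first question.
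\begin{center}
\textbf{Q1.} \emph{What is the exact iteration complexity on Cauchy-type targets, in both $\varepsilon$ and $d$?}
\end{center}
Cauchy densities are also very special, being smooth, isotropic and exactly polynomial in the tails. One would like to know what the stable oracle achieves without these features.
\begin{center}
\textbf{Q2.} \emph{At what rate does the stable proximal sampler converge on an arbitrary target?}
\end{center}

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c|c|c|c|}
\hline
Oracle & Earlier lower bound & Earlier upper bound & This paper\\ \hline
Gaussian ($\alpha=2$) & $\tilde\Omega(\eta^{-1}\varepsilon^{-2/\nu})$ & none & $\Theta(d\,\eta^{-1}\varepsilon^{-2/\nu})$\\ \hline
Stable, $\alpha>\nu$ & $\varepsilon^{-\frac{2}{2+\alpha}\cdot\frac{\alpha-\nu}{\nu}+o(1)}$ & $\varepsilon^{-2\cdot\frac{1-\nu}{\nu}-o(1)}$ ($\alpha=1$) & $\Theta(\eta^{-1}\varepsilon^{-\frac{\alpha-\nu}{\nu}})$\\ \hline
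Stable, $\alpha\le\nu$ & none & $O(\CF\,\eta^{-1}\log(d/\varepsilon))$ & $\Theta(\eta^{-1}\log(1/\varepsilon))$\\ \hline
\end{tabular}
\caption{\small Iterations needed to reach total variation $\varepsilon$ on $\pi_\nu$. The earlier bounds are those of \citet{hmbe}, with $\chi^2$ bounds converted to total variation; in the middle row only their dependence on $\varepsilon$ is shown. The last column is for warm starts and small $\eta$ and $\varepsilon$. Its constants depend only on $\alpha$ and $\nu$, and it holds unchanged for the $\chi^2$-divergence.}
\label{tab}
\end{table}

We answer both questions.
\begin{itemize}[leftmargin=0.2in,itemsep=1pt]
\item \emph{The rate for every target.} Our main result, Theorem~\ref{thm:main}, gives matching upper and lower bounds for the stable proximal sampler. It assumes no density, smoothness, moments or functional inequality. Corollary~\ref{cor:char} identifies exactly the targets on which the sampler has high accuracy. Theorem~\ref{thm:gap} gives the optimal contraction factor under an FPI, together with a converse.
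\item \emph{Dimension-free bounds for Cauchy-type targets.} Theorems~\ref{thm:gauss} and~\ref{thm:cauchy} establish the last column of Table~\ref{tab}. They show that the oracles are separated in dimension as well as in accuracy: the Gaussian oracle costs a factor $d$ that no stable oracle does.
\end{itemize}
All our results count iterations with an exact oracle. We do not address the cost of implementing it.

\medskip\noindent\textbf{Related works.}
The closest work is \citet{hmbe}, which introduced the stable proximal sampler. Its upper bounds follow \citet{ccsw} and its lower bounds follow \citet{hairer}. The FPI was studied by \citet{ww}. For regular densities, they proved that decay like $|x|^{-d-\alpha}$ suffices, and they obtained weak inequalities for $\pi_\nu$ in fixed dimension. \citet{cw} proved sharp weighted versions. Corollary~\ref{cor:char} gives a necessary and sufficient condition for arbitrary measures.

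Weak Poincar\'e inequalities are a standard route to subgeometric upper bounds \citep{rw,alpw}. \citet{mfhbe} applied them to Langevin Monte Carlo on $\pi_\nu$, and the underlying local inequalities for $\pi_\nu$ are well studied \citep{bl}. \citet{qin} develops decomposition bounds for mixture targets, including heavy-tailed ones, and treats the Gaussian proximal sampler. Our Cauchy upper bounds also condition on a mixing variable. \citet{bmr} obtain lower bounds from drift conditions, which recover the polynomial exponents of unadjusted Langevin schemes up to small losses. Among other algorithms, \citet{jr} give polynomial rates for Metropolis chains with heavy-tailed proposals, and \citet{rs} give a dimension-free spectral gap for polar slice sampling when $\nu>2$.

\section{Tight Bounds for Sampling with the Gaussian Oracle}

We define all the samplers at once. For $\alpha\in(0,2]$, let $Z_t$ be the isotropic stable vector with $\E e^{i\br{\xi,Z_t}}=e^{-t|\xi|^\alpha}$, and let $p_t$ be its density. Given a target probability measure $\pi$ on $\R^d$ and a step size $\eta>0$, one iteration draws
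\[
y_k\sim p_\eta(y-x_k)\,\dee y,\qquad\text{then}\qquad x_{k+1}\sim\frac{p_\eta(y_k-x)\,\pi(\dee x)}{(\pi*p_\eta)(y_k)} .
\]
The case $\alpha=2$ is the Gaussian proximal sampler with noise $\mathcal N(0,2\eta I_d)$. Write $\rho_k$ for the law of $x_k$, and $B_r=B(0,r)$ for the closed ball. A start is \emph{$M$-warm} if $\rho_0\le M\pi$. Our measure of convergence is
\[
\err(k):=\sup_{\rho_0\le2\pi}\TV(\rho_k,\pi).
\]
Neither the metric nor the constant $2$ is important. By Lemma~\ref{lem:warm}, the worst $\chi^2(\rho_k|\pi)$ over the same starts lies between $\err(2k)$ and $2\err(2k)$, and every $M$-warm start satisfies $\TV(\rho_k,\pi)\le M\err(k)$. We write $a\asymp b$ when $a/b$ is bounded above and below by positive constants.

\begin{assumption}\label{ass}
For some $\nu>0$ and $A\ge1$, the target satisfies $A^{-1}\le\dee\pi/\dee\pi_\nu\le A$.
\end{assumption}

For such targets, $\mathcal N(0,sI_d)$ with $s$ uniform on $[1,2]$ is a warm start with $M$ independent of $d$. Our lower bounds also apply to individual starts of the following kind.

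\begin{definition}
A start is \emph{central}, with parameters $\lambda,M\ge1$, if it is supported in $B_{\lambda\sqrt d}$ and either it is $M$-warm or $\pi=\pi_\nu$. In the second case it may be a point mass.
\end{definition}

\begin{theorem}\label{thm:gauss}
Let Assumption~\ref{ass} hold, $\alpha=2$ and $\eta\le1$. With constants depending only on $\nu$ and $A$,
\[
\err(k)\asymp(1+k\eta/d)^{-\nu/2}\qquad\text{for all }k\ge0 .
\]
The lower bound also holds for $\TV(\rho_k,\pi)$ from every central start, with a constant that depends in addition on $\lambda$ and $M$.
\end{theorem}

The proof is in Appendix~\ref{app:cauchy}. At the step size $\eta\approx d^{-3/2}$ used in Corollary~2.2 of \citet{hmbe}, their bound $\tilde\Omega(d^{3/2}\varepsilon^{-2/\nu})$ becomes $\Theta(d^{5/2}\varepsilon^{-2/\nu})$.

\section{Exact Rates for the Stable Proximal Sampler}

\subsection{Convergence guarantees}

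For $\alpha<2$, let $c_{d,\alpha}|z|^{-d-\alpha}$ be the L\'evy density of $(Z_t)$, and put
\[
\Gamma f(x):=c_{d,\alpha}\int\frac{(f(x+z)-f(x))^2}{|z|^{d+\alpha}}\,\dee z,\qquad \cE(f):=\int\Gamma f\,\dee\pi .
\]
For $\alpha=2$ we use $\Gamma f:=2|\nabla f|^2$. Let $\CF$ be the least constant such that $\Var_\pi f\le\CF\,\cE(f)$ for all bounded Lipschitz $f$. The FPI is the statement $\CF<\infty$. Let $\gap$ denote the $L^2(\pi)$ spectral gap of the chain $(x_k)$.

\begin{theorem}\label{thm:gap}
Let $\alpha\in(0,2)$ and $\eta>0$, and suppose $\pi$ is not a point mass. Then
\[
\frac{\eta}{\CF+\eta}\le\gap\le\frac{K_\alpha\,\eta}{\CF},
\]
where $K_\alpha$ depends only on $\alpha$, and $K_1=1$. In particular,
\[
\chi^2(\rho_k|\pi)\le(1+\eta/\CF)^{-2k}\,\chi^2(\rho_0|\pi).
\]
The lower bound on the gap is an equality when $\pi=p_s$, for every $s,\eta>0$.
\end{theorem}

Theorem~3.1 of \citet{hmbe} has the factor $\exp(-k\eta/(\CF+\eta))$. The factor above is the exact analogue of the Gaussian one in \citet{ccsw}.

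We now drop the FPI. Tile $\R^d$ by the cubes $I_m=rm+[-r/2,r/2)^d$, $m\in\mathbb Z^d$, and define the \emph{excess mass at scale $r$} by
\[
\Delta(r):=\sum_{m\in\mathbb Z^d\setminus\{0\}}\Big(\pi(I_m)-|m|^{-d-\alpha}\Big)_+ .
\]
The subtracted term is, up to constants, the probability that stable noise of scale $r$ carries the origin into $I_m$. Fix $L>0$ with $\pi(B_L)\ge9/10$, and set
\[
\Phi(t):=\max\Big\{e^{-t/L^\alpha},\ \sup_{r\ge L}\Delta(r)\,e^{-t/r^\alpha}\Big\}.
\]
Call $L$ \emph{tight} if no ball of radius $L/2$ has mass $9/10$ or more. After a translation, a tight $L$ exists unless $\pi$ has an atom of mass at least $9/10$.

\begin{theorem}\label{thm:main}
Let $\alpha\in(0,2)$. There are $c,C>0$, depending only on $d$ and $\alpha$, such that the following hold for every probability measure $\pi$ on $\R^d$.
\begin{enumerate}[label=(\roman*),itemsep=1pt]
\item If $\eta\le L^\alpha$, then $\err(k)\le C\,\Phi(ck\eta)$ for all $k\ge0$.
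\item If $\eta\le cL^\alpha$ and $L$ is tight, then $\err(k)\ge c\,\Phi(Ck\eta)$ for all $k\ge0$.
\item For every $\eta>0$ and every $\rho_0$ with bounded support, there is $M<\infty$ such that, for all $k\ge1$,
\[
\tfrac12\sup_{r^\alpha\ge Mk}\Delta(r)\le\TV(\rho_k,\pi)\le M\err(k-1).
\]
\end{enumerate}
\end{theorem}

In words, the mass that is in excess at scale $r$ equilibrates in time $r^\alpha$, and nothing else slows the sampler down. In particular, a region of zero density is no obstacle.

\begin{corollary}\label{cor:char}
Let $\alpha\in(0,2)$ and $\eta>0$. For any probability measure $\pi$, the following are equivalent.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item $\err(k)$ decays exponentially in $k$.
\item $\sup_x(1+|x|)^{d+\alpha}\,\pi(B(x,1))<\infty$.
\item $\TV(\rho_k,\pi)$ decays exponentially in $k$, uniformly over all starts.
\item $\pi$ satisfies the FPI.
\end{enumerate}
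\end{corollary}

Theorem~\ref{thm:gap} is proved in Appendix~\ref{app:pre}. Theorem~\ref{thm:main} and Corollary~\ref{cor:char} are proved in Appendix~\ref{app:main}.

\subsection{Illustrative examples}

In this subsection $\alpha<2$, the scale $r$ is large, $\eta$ is fixed and small, and constants may depend on $\pi$, $\alpha$ and $\eta$.

\smallskip\noindent\textbf{Isotropic polynomial tails.}
Suppose the density is $\asymp(1+|x|)^{-d-\nu}$ with $\nu<\alpha$. Then $\pi(I_m)\asymp r^{-\nu}|m|^{-d-\nu}$ for $m\neq0$, so the excess comes from the cubes with $|m|\gtrsim r^{\nu/(\alpha-\nu)}$. Hence $\Delta(r)\asymp r^{-\alpha\nu/(\alpha-\nu)}$, and $\TV(\rho_k,\pi)\asymp k^{-\nu/(\alpha-\nu)}$ from every start with bounded support.

The lower bound uses only the lower bound on the density. Under the assumptions of Theorem~3.2 of \citet{hmbe}, the density is $\gtrsim(1+|x|)^{-d-\nu_2}$. We therefore get $\TV(\rho_k,\pi)\gtrsim k^{-\nu_2/(\alpha-\nu_2)}$ whenever $\nu_2<\alpha$, which improves both their exponent and their range of $\alpha$.

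\smallskip\noindent\textbf{Critical tails.}
Suppose the density is $\asymp|x|^{-d-\alpha}(\log|x|)^b$ at infinity, with $b>0$. The excess comes from the region $\log|x|\gtrsim r^{\alpha/b}$, so $-\log\Delta(r)\asymp r^{\alpha/b}$ and $-\log\Phi(t)\asymp t^{1/(1+b)}$. Accuracy $\varepsilon$ takes $\Theta(\log^{1+b}(1/\varepsilon))$ iterations from warm starts.

\smallskip\noindent\textbf{Independent coordinates.}
Let $\pi$ be the product of $d$ one-dimensional copies of $\pi_\nu$, and suppose $\nu<a:=d+\alpha-1$. For $m\ne0$ we have $\pi(I_m)\lesssim r^{-\nu}|m|^{-1-\nu}$, and this order is attained along the axes. So the excess comes from $|m|\gtrsim r^{\nu/(a-\nu)}$, and
\[
\Delta(r)\asymp r^{-\nu a/(a-\nu)},\qquad \err(k)\asymp k^{-\nu a/(\alpha(a-\nu))}.
\]
When $\nu\le d-1$, \emph{no} stable oracle has high accuracy on this target. Moments alone therefore do not ensure high accuracy; the distant mass must also be spread out.

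\subsection{Dimension-free bounds for Cauchy-type targets}

The constants in Theorem~\ref{thm:main} depend on $d$. For Cauchy-type targets this dependence can be removed entirely.

\begin{theorem}\label{thm:cauchy}
Let Assumption~\ref{ass} hold, $\alpha\in(0,2)$ and $\eta\le1$. The following hold with constants depending only on $\alpha$, $\nu$ and $A$.
\begin{enumerate}[label=(\roman*),itemsep=1pt]
\item If $\alpha\le\nu$, then $\CF\le C$ and $\err(k)\le e^{-ck\eta}$. If also $\eta\le c$, then $\err(k)\ge ce^{-Ck\eta}$.
\item If $\alpha>\nu$, then $\err(k)\asymp(1+k\eta)^{-\nu/(\alpha-\nu)}$. The lower bound also holds for $\TV(\rho_k,\pi)$ from every central start, with a constant that depends in addition on $\lambda$ and $M$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:cauchy}. Part (i) provides, for warm starts, the lower bound left open in Appendix~C.1 of \citet{hmbe}.

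\section{Overview of Proof Techniques}

\noindent\textbf{Lower bounds.}
Like \citet{hairer} and \citet{hmbe}, we find a set that the chain has not yet filled. We control its mass through reversibility and the Dirichlet form, in place of moments along the trajectory. This needs no derivatives of the target and loses no logarithms. For Theorem~\ref{thm:main}, the set is the union of the cubes that carry excess mass.

\smallskip\noindent\textbf{Upper bounds.}
For Cauchy-type targets, both the target and the noise are Gaussian scale mixtures. This reduces a weak Poincar\'e inequality to a one-dimensional estimate in which $d$ does not appear.

For general targets we argue pointwise. Each point $x$ is given a scale $R(x)$ at which the target near $x$ has no excess. Moser's test function for positive supersolutions \citep{moser} yields a weak Harnack inequality. It shows that, on a clock running at speed $R^{-\alpha}$, the split chain \citep{nummelin} regenerates in bounded time from every point. The argument of \citet{khas} upgrades this to an exponential moment, and Jensen's inequality along the stationary path converts the clock back to iterations. Finally, positivity of the kernel turns the regeneration tail into a convergence rate. The use of positivity for this purpose goes back to \citet{baxendale} in the geometric case.

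\section{Discussion}

We have determined the iteration complexity of the stable proximal sampler on every target in fixed dimension. On Cauchy-type targets we have done so uniformly in the dimension, for both oracles. Three matters remain open.
(i) We do not implement the oracle, and our lower bounds concern these samplers only.
(ii) The dependence on $d$ in Theorem~\ref{thm:main} cannot simply be dropped. For $\pi_\nu$ with $\alpha\le\nu$, a tight $L$ has order $\sqrt d$, while Theorem~\ref{thm:cauchy} gives a relaxation time of order $1/\eta$. A dimension-free formula would need a different functional.
(iii) We have no analogue of Theorem~\ref{thm:main} for $\alpha=2$, where barriers between regions also affect the rate.

\appendix

\section{Preliminaries and the Spectral Gap}\label{app:pre}

Let $X\sim\pi$ and $Y=X+Z_\eta$, with $Z_\eta$ independent of $X$, and let $u=\pi*p_\eta$ be the density of $Y$. Define
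\[
Q_tg(x):=\E g(x+Z_t),\qquad Q:=Q_\eta,\qquad Q^*f(y):=\frac1{u(y)}\int f(x)p_\eta(y-x)\,\pi(\dee x).
\]
Then $Q^*$ is the adjoint of $Q:L^2(u)\to L^2(\pi)$, and the kernel of the sampler is $P=QQ^*$. As for any two-block Gibbs sampler \citep{lwk}, $P$ is self-adjoint with spectrum in $[0,1]$. Also $P(x,\cdot)\ll\pi$ for every $x$. The Dirichlet form is
\[
\cD(f):=\br{f,(I-P)f}_\pi=\min_g\E\big(f(X)-g(Y)\big)^2 .
\]
We write $\E_\pi$ and $\Prob_\pi$ for the stationary chain. Since $1-s^k\le k(1-s)$ on $[0,1]$,
\begin{equation}\label{eq:incr}
\E_\pi\big(f(x_0)-f(x_k)\big)^2=2\br{f,(I-P^k)f}_\pi\le2k\,\cD(f).
\end{equation}

We use two classical facts for $\alpha<2$. The first \citep{bg} is that, with constants depending on $d$ and $\alpha$,
\begin{equation}\label{eq:heat}
p_t(z)\asymp t\,(t^{1/\alpha}+|z|)^{-d-\alpha}.
\end{equation}
The second \citep[Sections 14 and 30]{sato} is subordination. We have $Z_t=\sqrt{2S_t}\,G$ in law, where $G\sim\mathcal N(0,I_d)$ is independent of $S_t\geq0$ and $\E e^{-\lambda S_t}=e^{-t\lambda^{\alpha/2}}$. The L\'evy density of $(S_t)$ is $j(s)=\frac{\alpha/2}{\Gamma(1-\alpha/2)}s^{-1-\alpha/2}$, and
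\begin{equation}\label{eq:sub}
\cE(f)=\int_0^\infty\E\big(f(X+\sqrt{2s}\,G)-f(X)\big)^2j(s)\,\dee s .
\end{equation}
The density of $S_1$ is bounded and asymptotic to $j$ at infinity, so it is at most $K_\alpha j$ for some $K_\alpha<\infty$. For $\alpha=1$ it equals $j(s)e^{-1/(4s)}$, so $K_1=1$.

\begin{lemma}\label{lem:warm}
Let $\chi_*(k):=\sup_{\rho_0\le2\pi}\chi^2(\rho_k|\pi)$. Then $\err(2k)\le\chi_*(k)\le2\err(2k)$. Every $M$-warm start satisfies $\TV(\rho_k,\pi)\le M\err(k)$.
\end{lemma}
\begin{proof}
Write $\rho_0=(1+h)\pi$ with $|h|\le1$. Then $\chi^2(\rho_k|\pi)=\br{h,P^{2k}h}_\pi\le2\TV(\rho_{2k},\pi)$. For a set $B$, put $h_B=\one_B-\pi(B)$, so that $(1+h_B)\pi$ is also $2$-warm. By Cauchy--Schwarz, $\rho_{2k}(B)-\pi(B)=\br{P^kh,P^kh_B}_\pi\le\chi_*(k)$. For the last claim, note that $\pi+(\rho_0-\pi)/M$ is $2$-warm.
\end{proof}

\begin{lemma}\label{lem:test}
Let $0\le f\le1$.
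\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item If $\Var_\pi f>0$, then $\err(k)\ge\Var_\pi f\cdot(1-\cD(f)/\Var_\pi f)^k$.
\item If $\rho_0$ is $M$-warm and $\rho_0(f=0)=1$, then $\rho_k(f=1)\le Mk\,\cD(f)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $h=f-\pi(f)$ and $\rho_0=(1+h)\pi$. Then $\TV(\rho_k,\pi)\ge\br{h,P^kh}_\pi$. Apply Jensen's inequality to the spectral measure of $h$.

(b) We have $\rho_k(f=1)\le M\,\Prob_\pi(f(x_0)=0,\,f(x_k)=1)$. By reversibility, this probability is at most half the left side of \eqref{eq:incr}.
\end{proof}

\begin{lemma}\label{lem:forms}
For $\alpha\in(0,2]$ and bounded $g$,
\begin{equation}\label{eq:rev}
\Var g(Y)\ge\Var_\pi(Qg)+\eta\,\cE(Qg).
\end{equation}
For $\alpha<2$ and bounded Lipschitz $f$,
\begin{equation}\label{eq:comp}
\cD(f)\le\E\big(f(X)-f(Y)\big)^2\le K_\alpha\eta\,\cE(f).
\end{equation}
\end{lemma}
\begin{proof}
We use the usual semigroup interpolation. For $t>0$, the function $Q_tg$ is smooth with bounded derivatives. Since $Q_s$ commutes with translations, Jensen's inequality gives $\Gamma Q_s\le Q_s\Gamma$. So for $s<\eta$,
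\[
\frac{\dee}{\dee s}Q_s\big[(Q_{\eta-s}g)^2\big]=Q_s\Gamma(Q_{\eta-s}g)\ge\Gamma(Qg).
\]
Integrating, and using $Q_s[(Q_{\eta-s}g)^2]\le Q(g^2)$, we get $Q(g^2)-(Qg)^2\ge\eta\,\Gamma(Qg)$. The law of total variance gives \eqref{eq:rev}. By scaling, the density of $S_\eta$ is at most $K_\alpha\eta j$, and \eqref{eq:comp} follows from \eqref{eq:sub}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
By \eqref{eq:rev}, $\Var g(Y)\ge(1+\eta/\CF)\Var_\pi(Qg)$. On mean-zero functions we thus have $\|P\|=\|Q\|^2\le(1+\eta/\CF)^{-1}$. This gives the lower bound on the gap and the $\chi^2$ bound. By \eqref{eq:comp}, $\gap\cdot\Var_\pi f\le K_\alpha\eta\,\cE(f)$, which gives the upper bound.

Let $\pi=p_s$. Then $\CF\le s$ by \citet[Theorem 23]{chafai}. For $g=e^{i\br{\xi,\cdot}}$,
\[
\frac{\Var_\pi(Qg)}{\Var g(Y)}=\frac{e^{-2\eta|\xi|^\alpha}(1-e^{-2s|\xi|^\alpha})}{1-e^{-2(s+\eta)|\xi|^\alpha}}\longrightarrow\frac s{s+\eta}\qquad(\xi\to0).
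\]
Hence $\gap\le\eta/(s+\eta)\le\eta/(\CF+\eta)$. This recovers the known maximal correlation of stable sums \citep{bdk}.
\end{proof}

\section{Proofs for Arbitrary Targets}\label{app:main}

In this appendix $\alpha<2$, $\beta:=d+\alpha$ and $\br m:=1+|m|$. Constants depend only on $d$ and $\alpha$ unless stated otherwise. If $x\in I_m$ and $z\in I_{m'}$, then $r+|x-z|\asymp r\br{m-m'}$. Since one of $|m'|$ and $|m-m'|$ is at least $|m|/2$,
\begin{equation}\label{eq:conv}
\sum_{m'\in\mathbb Z^d}\br{m'}^{-\beta}\br{m-m'}^{-\beta}\le C\br m^{-\beta}.
\end{equation}

\subsection{Lower bounds}

Fix $r>0$. Let $\cH:=\{m\neq0:\pi(I_m)>|m|^{-\beta}\}$ and $U:=\bigcup_{m\in\cH}I_m$, so that $\pi(U)\ge\Delta(r)$. There is nothing to prove if $\cH$ is empty. Otherwise let
\[
f(x):=\big(1-4\dist(x,U)/r\big)_+ .
\]
This function equals $1$ on $U$ and vanishes on $B_{r/4}$.

\begin{lemma}\label{lem:energy}
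$\cE(f)\le Cr^{-\alpha}\pi(U)$.
\end{lemma}
\begin{proof}
We claim that $\Gamma f(x)\le Cr^{-\alpha}\sum_{m\in\cH}\br{m-m'}^{-\beta}$ for $x\in I_{m'}$. If $\dist(x,U)\le r$, the sum is at least a constant, and $\Gamma f\le Cr^{-\alpha}$ because $f$ is bounded by $1$ and $(4/r)$-Lipschitz. Otherwise $f(x)=0$, and the claim follows by integrating $|y-x|^{-\beta}$ over the $(r/4)$-neighborhood of each cube of $U$. Therefore
\[
\cE(f)\le Cr^{-\alpha}\sum_{m\in\cH}\sum_{m'}\pi(I_{m'})\br{m-m'}^{-\beta}.
\]
The terms with $m'\in\cH$ sum to at most $C\pi(U)$. For $m'\notin\cH$ we have $\pi(I_{m'})\le C\br{m'}^{-\beta}$. By \eqref{eq:conv}, these terms sum to at most $C\sum_{m\in\cH}|m|^{-\beta}\le C\pi(U)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
If $r\ge4L$, then $\Var_\pi f\ge\pi(f=0)\,\pi(f=1)\ge0.9\,\pi(U)$. Lemma~\ref{lem:test}(a), \eqref{eq:comp} and Lemma~\ref{lem:energy} give, for any $\eta$,
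\begin{equation}\label{eq:low}
\err(k)\ge0.9\,\Delta(r)\,(1-C_1\eta/r^\alpha)^k\qquad\text{whenever }r\ge4L\text{ and }r^\alpha\ge C_1\eta .
\end{equation}
The terms of $\Phi(t)$ not covered by \eqref{eq:low} are at most $e^{-t/(4L)^\alpha}$. It remains to show $\err(k)\ge ce^{-Ck\eta/L^\alpha}$.

Consider the cube of half-side $L/(2\sqrt d)$ centered at the coordinatewise median. It lies in a ball of radius $L/2$, so its mass is below $9/10$. Hence some coordinate is more than $L/(2\sqrt d)$ from its median, on one specified side, with probability at least $1/(20d)$. Let $f_0$ be the linear ramp from $0$ to $1$ across this interval. Then $\Var_\pi f_0\ge1/(40d)$ and $\cE(f_0)\le CL^{-\alpha}$. Apply Lemma~\ref{lem:test}(a) and \eqref{eq:comp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Let $\rho_0$ be supported in $B_b$. By \eqref{eq:heat}, the density of $y_0$ is at most $M_0u$ for some $M_0<\infty$. So $\rho_1$ is $M_0$-warm, and the upper bound follows from Lemma~\ref{lem:warm}.

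For $r\ge8b$, \eqref{eq:heat} also gives
\[
\Prob(f(y_0)>0)\le C\eta\int_{f>0}|y|^{-\beta}\dee y\le C\eta r^{-\alpha}\sum_{m\in\cH}|m|^{-\beta}\le C\eta r^{-\alpha}\pi(U).
\]
The law of $(y_0,x_k)$ is at most $M_0$ times its stationary law. By \eqref{eq:incr}, \eqref{eq:comp} and Lemma~\ref{lem:energy},
\[
\rho_k(U)\le\Prob(f(y_0)>0)+M_0\,\E_\pi\big(f(y_0)-f(x_k)\big)^2\le CM_0k\eta r^{-\alpha}\pi(U).
\]
If $M$ is large enough and $r^\alpha\ge Mk$, this is at most $\pi(U)/2$.
\end{proof}

\subsection{Upper bound}

Assume $\eta\le L^\alpha$. The proof of Theorem~\ref{thm:main}(i) has four steps.

\medskip\noindent\textbf{Step 1: the local scale.}
For a finite measure $\sigma$, let $F_r^\sigma(x):=\int(r+|x-z|)^{-\beta}\sigma(\dee z)$. For a constant $K$ chosen below, define
\[
R(x):=\min\big\{r\ge L:\ (|x|-r)_+^\beta\,F^\pi_r(x)\le K\big\}.
\]
The expression in the condition is continuous and nonincreasing in $r$, and it vanishes for $r\ge|x|$. So $R$ is well defined.

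\begin{lemma}\label{lem:scale}
For a suitable $K=K(d,\alpha)$, the function $R$ is $1$-Lipschitz and satisfies
\[
F^\pi_{R(x)}(x)\le C\,(R(x)+|x|)^{-\beta}\quad\text{for all }x,\qquad\qquad\pi(R>r)\le C\Delta(r)\quad\text{for all }r\ge L .
\]
\end{lemma}
\begin{proof}
If $r$ satisfies the condition at $x'$, then $r+|x-x'|$ satisfies it at $x$, by the triangle inequality. So $R$ is $1$-Lipschitz. The first bound follows from the definition when $|x|>3R(x)$, and from $F^\pi_r\le r^{-\beta}$ otherwise.

Fix $r\ge L$. Split $\pi=\mu+\sigma$ into nonnegative measures with $\mu(I_m)=\min\{\pi(I_m),|m|^{-\beta}\}$, where $|0|^{-\beta}=\infty$. The total mass of $\sigma$ is $\Delta(r)$. By \eqref{eq:conv}, $F_r^\mu(x)\le C_2(r+|x|)^{-\beta}$. Take $K=C_2+1$.

If $R(x)>r$, then $F_r^\pi(x)>K|x|^{-\beta}$, and so $F_r^\sigma(x)>|x|^{-\beta}$. If $I_m$ contains such an $x$, it follows that
\[
\mu(I_m)\le C\br m^{-\beta}\le Cr^\beta|x|^{-\beta}\le Cr^\beta F_r^\sigma(x)\le C\sum_{m'}\sigma(I_{m'})\br{m-m'}^{-\beta}.
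\]
Summing over these $m$ gives $\mu(R>r)\le C\Delta(r)$. Finally, $\sigma(R>r)\le\Delta(r)$.
\end{proof}

\noindent\textbf{Step 2: a weak Harnack inequality.}
Put $\kappa(x):=\eta R(x)^{-\alpha}\in(0,1]$.

\begin{lemma}\label{lem:harnack}
Let $\psi\ge0$ be bounded and Borel, with $\psi\ge e^{-\kappa}P\psi$ everywhere. Then $\inf\psi\ge c\int_{B_L}\psi\,\dee\pi$.
\end{lemma}
\begin{proof}
Adding a positive constant preserves the hypothesis, so we may assume $\inf\psi>0$. Let $a:=\int_{B_L}\psi\,\dee\pi$ and $\xi:=Q^*\psi$. Then $Q\xi=P\psi\le(1+2\kappa)\psi$.

Fix $z\in\R^d$. Put $r:=R(z)$, $B':=B(z,r/4)$ and $\varphi(x):=(1-2|x-z|/r)_+$. Consider
\[
J:=\E\bigg(\varphi(X)\sqrt{\frac{\xi(Y)}{\psi(X)}}-\varphi(Y)\sqrt{\frac{\psi(X)}{\xi(Y)}}\bigg)^2 .
\]
Expand the square and use $\E[\xi(Y)|X]\le(1+2\kappa(X))\psi(X)$ and $\E[\psi(X)|Y]=\xi(Y)$. This gives
\[
J\le\E\big(\varphi(X)-\varphi(Y)\big)^2+2\pi(\kappa\varphi^2).
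\]
We have $\Gamma\varphi(x)\le Cr^d(r+|x-z|)^{-\beta}$. Since $R\ge r/2$ on the support of $\varphi$, the function $\kappa\varphi^2/\eta$ obeys the same bound. By \eqref{eq:comp} and Lemma~\ref{lem:scale},
\[
J\le C\eta r^dF_r^\pi(z)\le C\eta\,|B'|\,(r+|z|)^{-\beta}.
\]

On the other hand, for $x\in B_L$ and $y\in B'$, \eqref{eq:heat} gives $p_\eta(y-x)\ge c\eta(r+|z|)^{-\beta}$. For such pairs the square in $J$ is at least $\psi(x)/(4\xi(y))-2$. Since the square is nonnegative,
\[
J\ge c\eta(r+|z|)^{-\beta}\Big(\frac a4\int_{B'}\frac{\dee y}{\xi(y)}-2|B'|\Big).
\]
So the average of $1/\xi$ over $B'$ is at most $C/a$. By Jensen's inequality, the average of $\xi$ over $B'$ is at least $c_1a$.

Let $0<b\le c_1a/2$ and $\psi_b:=\min\{\psi,b\}$. Then $\xi\ge Q^*\psi_b+(\xi-b)_+$. By \eqref{eq:heat}, $p_\eta(y-z)\ge c_2\kappa(z)/|B'|$ for $y\in B'$. Hence $P\psi(z)\ge P\psi_b(z)+c_1c_2a\,\kappa(z)/2$. Choose $b=a\min\{c_1/2,\,c_1c_2/(4e)\}$. Then at every point,
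\[
\psi\ge e^{-\kappa}P\psi\ge(1-\kappa)P\psi_b+2\kappa b\ge P\psi_b+\kappa b,
\]
and therefore
\[
\psi_b\ge\min\{b,\,P\psi_b+\kappa b\}\ge P\psi_b .
\]
The two outer functions have the same $\pi$-integral, so both inequalities are equalities $\pi$-almost everywhere. Since $\kappa b>0$, this forces $\psi_b=b$ $\pi$-almost everywhere. As $P(z,\cdot)\ll\pi$, we get $\psi(z)\ge P\psi_b(z)=b$ for every $z$.
\end{proof}

\noindent\textbf{Step 3: the regeneration time.}
By \eqref{eq:heat}, there is $\delta=c_0\eta/L^\alpha\le1$ such that $p_\eta(y-x)\ge\delta/|B_L|$ for $x,y\in B_L$. Given the path $x_0,y_0,x_1,y_1,\dots$, mark each adjacent pair $(x,y)$ independently with probability
\[
\frac{\delta\,\one_{B_L}(x)\one_{B_L}(y)}{|B_L|\,p_\eta(y-x)} .
\]
Transition $i\ge1$ has a \emph{forward mark} if $(x_{i-1},y_{i-1})$ is marked, and a \emph{backward mark} if $(x_i,y_{i-1})$ is marked. Reversing time in the stationary chain preserves its law and exchanges the two types.

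Given $x_{i-1}=x$, a forward mark has probability $\delta\one_{B_L}(x)$. When it occurs, $y_{i-1}$ is uniform on $B_L$, so $x_i$ has a fixed law $\mu_0$. Thus
\[
P(x,\cdot)=P_0(x,\cdot)+\delta\one_{B_L}(x)\,\mu_0,
\]
where $P_0$ is the sub-Markov kernel of transitions without a forward mark. Let $H(k):=\pi P_0^k1$ be the stationary probability that the first $k$ transitions have no forward mark.

\begin{lemma}\label{lem:regen}
$H(k)\le C\,\Phi(c(k+1)\eta)$.
\end{lemma}
\begin{proof}
Fix either type of mark, and let $\tau$ be the first transition with a mark of that type. Define the clock $\Sigma_k:=\sum_{i<k}\kappa(x_i)$, and let $\psi(x):=\E_x[e^{-\Sigma_\tau};\tau<\infty]$. Ignoring a mark in the first transition can only increase $\tau$. Hence $\psi\ge e^{-\kappa}P\psi$.

Let $n=\lceil4/\delta\rceil$. By Markov's inequality, at least half of $x_0,\dots,x_{n-1}$ lie in $B_L$ with stationary probability at least $4/5$. Each such visit gives a forward mark with conditional probability $\delta$. So $\Prob_\pi(\tau>n)\le1/5+e^{-2}$ for forward marks, and by time reversal also for backward marks. It follows that $\Prob_\pi(x_0\in B_L,\ \tau\le n)\ge1/2$. Since $\Sigma_n\le n\eta/L^\alpha\le C$, we get $\int_{B_L}\psi\,\dee\pi\ge c$. Lemma~\ref{lem:harnack} now gives $\inf\psi\ge c_3>0$.

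With $s_0=\log(2/c_3)$, we deduce $\Prob_x(\tau<\infty,\ \Sigma_\tau\le s_0)\ge c_3/2$ for every $x$. Cut the path into blocks, each ending when the clock has gained more than $s_0$. A block gains at most $s_0+1$, because $\kappa\le1$. By the strong Markov property, for all integers $l\ge0$,
\[
\Prob_x\big(\tau>k,\ \Sigma_k>l(s_0+1)\big)\le(1-c_3/2)^l .
\]
Hence there is $\theta=\theta(d,\alpha)>0$ such that, for both types of mark,
\begin{equation}\label{eq:khas}
\sup_{x,k}\E_x\big[e^{\theta\Sigma_k};\ \tau>k\big]\le C .
\end{equation}

Jensen's inequality gives, along any path,
\[
1\le e^{\theta\Sigma_{k+1}}\cdot\frac1{k+1}\sum_{i=0}^ke^{-\theta(k+1)\kappa(x_i)} .
\]
Multiply by the indicator that transitions $1,\dots,k$ have no forward mark, and take the stationary expectation. In the $i$th term, condition on $x_i$. The future and the reversed past are then independent copies of the chain started at $x_i$. The future has no forward mark in $k-i$ transitions, and the reversed past has no backward mark in $i$ transitions. Moreover $\Sigma_{k+1}$ is at most the sum of their clocks plus $2$. Applying \eqref{eq:khas} to each gives
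\[
H(k)\le C\int e^{-t/R^\alpha}\dee\pi,\qquad t:=\theta(k+1)\eta .
\]
By Lemma~\ref{lem:scale}, $\pi(R^\alpha>s)\le C\,\Phi(t/2)\,e^{t/(2s)}$ for $s\ge L^\alpha$. Therefore
\[
\int e^{-t/R^\alpha}\dee\pi=e^{-t/L^\alpha}+\int_{L^\alpha}^\infty\pi(R^\alpha>s)\,\frac t{s^2}\,e^{-t/s}\,\dee s\le C\,\Phi(t/2).\qedhere
\]
\end{proof}

\noindent\textbf{Step 4: from regeneration to convergence.}

\begin{lemma}\label{lem:renew}
$\err(k)\le3H(\lfloor k/2\rfloor)$.
\end{lemma}
\begin{proof}
Let $\|\cdot\|$ be the total mass norm on signed measures. Decomposing at the last forward mark, every finite signed measure $\sigma$ satisfies
\begin{equation}\label{eq:last}
\sigma P^k=\sigma P_0^k+\delta\sum_{i<k}(\sigma P^{k-1-i})(B_L)\;\mu_0P_0^i .
\end{equation}
Put $w_i:=\delta\,\pi(B_L)\,\mu_0P_0^i1$. Taking $\sigma=\pi$ and comparing masses shows that $w_i=H(i)-H(i+1)$.

Next take $\sigma=h_0\pi$ with $h_0=\one_{B_L}-\pi(B_L)$. Since $P$ is positive semidefinite, $(\sigma P^l)(B_L)=\br{h_0,P^lh_0}_\pi\ge0$ for all $l$. So the sum in \eqref{eq:last} is a nonnegative measure. As $\sigma P^k$ has mass zero, the sum has mass $-\sigma P_0^k1\le H(k)$. Hence
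\[
\|P^kh_0\|_{L^1(\pi)}=\|\sigma P^k\|\le2H(k).
\]

Finally take $\sigma=\rho_0-\pi=h\pi$ with $|h|\le1$. Then $|(\sigma P^l)(B_L)|=|\br{h,P^lh_0}_\pi|\le2H(l)$, and \eqref{eq:last} gives
\[
2\TV(\rho_k,\pi)\le H(k)+\frac2{\pi(B_L)}\sum_{i<k}w_iH(k-1-i).
\]
Splitting the sum at $i=\lfloor k/2\rfloor$ bounds it by $2H(\lfloor k/2\rfloor)$. Since $\pi(B_L)\ge9/10$, the lemma follows.
\end{proof}

Lemmas~\ref{lem:regen} and~\ref{lem:renew} prove Theorem~\ref{thm:main}(i).

\begin{proof}[Proof of Corollary~\ref{cor:char}]
Assume (a). Letting $k\to\infty$ in \eqref{eq:low} shows that $\Delta(r)=0$ for all large $r$, and this implies (b).

Assume (b). By \eqref{eq:heat} and \eqref{eq:conv}, $u(y)\le C'(1+|y|)^{-\beta}$. Also $p_\eta(y-x)\ge c'(1+|y|)^{-\beta}$ for $x\in B_L$. Here $c',C'$ may depend on $\pi$ and $\eta$. So $P(z,\cdot)\ge(c'/C')\,\pi(\cdot\cap B_L)$ for every $z$. This is Doeblin's condition, which gives (c). Clearly (c) implies (a).

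By Lemma~\ref{lem:test}(a), condition (a) implies $\gap>0$, and the converse is immediate. By Theorem~\ref{thm:gap}, $\gap>0$ is equivalent to (d).
\end{proof}

\section{Proofs for Cauchy-Type Targets}\label{app:cauchy}

In this appendix, constants depend only on $\alpha$, $\nu$ and $A$, and on $\lambda$ and $M$ when a central start is considered.

The law $\pi_\nu$ is that of $\sqrt T\,G$, where $G\sim\mathcal N(0,I_d)$ and $T$ is independent with density $\gamma(s)\propto s^{-1-\nu/2}e^{-1/(2s)}$. We have $\E(|G|^2/d)^{\nu/2}\le C$, and $\Prob(|G|^2\ge d/2)\ge1/12$ by the Paley--Zygmund inequality. Hence, under Assumption~\ref{ass},
\begin{equation}\label{eq:tail}
\pi\big(|x|\ge r\sqrt d\big)\asymp r^{-\nu}\qquad\text{for }r\ge1/2 .
\end{equation}

\subsection{Upper bounds}

The stable cases of the next lemma are dimension-free versions of inequalities in \citet[Corollary 1.2]{ww}.

\begin{lemma}\label{lem:weak}
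Let Assumption~\ref{ass} hold. If $\alpha<2$ and $\alpha\le\nu$, then $\CF\le C$. In the remaining cases, for all Lipschitz $f$ with $0\le f\le1$ and all $t\ge1$,
\begin{equation}\label{eq:weak}
\Var_\pi f\le C\big(\ell t\,\cE(f)+t^{-b}\big),\qquad(\ell,b):=\begin{cases}(d,\ \nu/2)&\text{if }\alpha=2,\\ (1,\ \nu/(\alpha-\nu))&\text{if }\nu<\alpha<2.\end{cases}
\end{equation}
\end{lemma}
\begin{proof}
Changing the density by a bounded factor changes $\Var_\pi$ and $\cE$ by bounded factors. So let $\pi=\pi_\nu$ and $X=\sqrt T\,G$. In all cases we may assume $0\le f\le1$. Put $m(s):=\E f(\sqrt s\,G)$.

\emph{Gaussian case.} The Gaussian Poincar\'e inequality gives
\[
\E\Var(f(X)|T)\le t\,\E|\nabla f(X)|^2+\Prob(T>t).
\]
By Cauchy--Schwarz, $s^2m'(s)^2\le\frac{ds}4\,\E|\nabla f(\sqrt s\,G)|^2$. The density of $\log T$ is log-concave on $\R$, so it satisfies a Poincar\'e inequality \citep{bobkov}, with a constant depending only on $\nu$. Therefore
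\[
\Var m(T)\le2\Var m(T\wedge t)+2\Prob(T>t)\le Cdt\,\E|\nabla f(X)|^2+2\Prob(T>t).
\]
Add the two bounds and use $\Prob(T>t)\le Ct^{-\nu/2}$.

\emph{Stable case.} Write $t=r^\alpha$. Let $S$ be an independent Pareto variable with density $q(s)=\frac\alpha2r^\alpha s^{-1-\alpha/2}\one_{\{s\ge r^2\}}$. Put $W:=X+\sqrt S\,G'$, with $G'$ an independent copy of $G$, and $U:=T+S$. By \eqref{eq:sub},
\[
D:=\E\big(f(X)-f(W)\big)^2\le Ct\,\cE(f).
\]
Given $(T,S)$, the pair $(X,W)$ is Gaussian with squared maximal correlation $T/U$. Thus
\[
\E\big[(f(X)-f(W))^2\,\big|\,T,S\big]\ge\big(m(T)-m(U)\big)^2+\frac SU\Var(f(X)|T).
\]
Let $a\in[0,1]$ be the average of $m$ over $[2r^2,3r^2]$. Given any value $T\le1$, the density of $U$ on this interval is at least $c/r^2$, and $S/U\ge1/2$. Integrating over $U$ and using Jensen's inequality gives $\E[(f(X)-a)^2;T\le1]\le CD$. Consequently $\E[(f(W)-a)^2;T\le1]\le CD$. Since $W$ is independent of $T$ given $U$,
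\begin{equation}\label{eq:core}
\E\big[(f(W)-a)^2\,\omega(U)\big]\le CD,\qquad\omega(v):=\Prob(T\le1\,|\,U=v).
\end{equation}

If $v\le r^2+1$, then $\omega(v)=1$. For larger $v$, split the denominator below at $s=v/2$:
\[
\omega(v)=\frac{\int_0^1\gamma(s)q(v-s)\,\dee s}{\int_0^v\gamma(s)q(v-s)\,\dee s}\ge\frac{c\,r^\alpha v^{-1-\alpha/2}}{r^\alpha v^{-1-\alpha/2}+v^{-1-\nu/2}} .
\]
So $\omega(v)\ge c$ for $v\le v_*$, where $v_*=r^{2\alpha/(\alpha-\nu)}$ if $\nu<\alpha$ and $v_*=\infty$ otherwise. By \eqref{eq:core},
\[
\Var_\pi f\le2D+2\E(f(W)-a)^2\le CD+2\Prob(U>v_*).
\]
If $\nu\ge\alpha$, take $t=1$ to obtain the FPI. If $\nu<\alpha$, then
\[
\Prob(U>v_*)\le Cv_*^{-\nu/2}+Cr^\alpha v_*^{-\alpha/2}\le Ct^{-\nu/(\alpha-\nu)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:gauss} and~\ref{thm:cauchy}]
For $\alpha<2$ and $\alpha\le\nu$, combine Lemma~\ref{lem:weak} with Theorem~\ref{thm:gap}.

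In the other cases, let $\rho_0=2f_0\pi$ with $0\le f_0\le1$. Put $f_k:=P^kf_0$ and $v_k:=\Var_\pi f_k$. Applying \eqref{eq:rev} to $g=Q^*f_k$ gives $v_k\ge v_{k+1}+\eta\,\cE(f_{k+1})$. Taking $t=(2C/v_{k+1})^{1/b}$ in \eqref{eq:weak} gives $\cE(f_{k+1})\ge c\,v_{k+1}^{1+1/b}/\ell$. Hence
\[
v_k\ge v_{k+1}\big(1+c\,(\eta/\ell)\,v_{k+1}^{1/b}\big).
\]
Since $\eta/\ell\le1$ and $v_{k+1}\le1$, this implies $v_{k+1}^{-1/b}-v_k^{-1/b}\ge c'\eta/\ell$, as long as $v_{k+1}>0$. Thus $\chi^2(\rho_k|\pi)=4v_k\le C(1+k\eta/\ell)^{-b}$. Lemma~\ref{lem:warm} and the monotonicity of $\err$ complete the proof.
\end{proof}

\subsection{Lower bounds}

By \eqref{eq:tail}, there is a constant $\lambda_0\ge1$ with $\pi(B_{\lambda_0\sqrt d})\ge1/2$. Conditioning $\pi$ on this ball gives a start that is central and $2$-warm. In the polynomial cases it therefore suffices to treat central starts. Let $\phi(s):=\min\{1,(s-1)_+\}$.

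\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:cauchy}]
Let $r\ge1$. Since $\min\{1,s\}\le2(1-e^{-s})$,
\begin{equation}\label{eq:lap}
\E\min\{1,\,2S_t/r^2\}\le2t\,(2/r^2)^{\alpha/2}\le4t\,r^{-\alpha}.
\end{equation}
Take $f(x)=\phi(|x|/(r\sqrt d))$. By Jensen's inequality given $S_\eta$, and then \eqref{eq:lap},
\[
\cD(f)\le\E\min\{1,\,|Z_\eta|^2/(dr^2)\}\le4\eta r^{-\alpha}.
\]
For $r=\lambda_0$, \eqref{eq:tail} gives $\Var_\pi f\ge c$, and Lemma~\ref{lem:test}(a) proves the lower bound in (i).

Now let $\nu<\alpha$. For an $M$-warm central start and $r\ge\lambda$, Lemma~\ref{lem:test}(b) and \eqref{eq:tail} give
\[
\TV(\rho_k,\pi)\ge cr^{-\nu}-4Mk\eta\,r^{-\alpha}.
\]
Choosing $r=C(1+k\eta)^{1/(\alpha-\nu)}$ with $C$ large proves the bound.

It remains to treat an arbitrary start in $B_{\lambda\sqrt d}$ when $\pi=\pi_\nu$. Here we adapt a comparison from Lemma~C.1 of \citet{hmbe}. Let $f(x)=1-e^{-|x|^2/(dr^2)}$. This function increases with $|x|$, while the density $\pi_\nu$ decreases. Chebyshev's association inequality under $p_\eta(y-x)\,\dee x$ gives $Q^*f\le Qf$, and so $Pf\le Q_{2\eta}f$. The Laplacian of $f$ is at most $2/r^2$, so $\E f(x+\sqrt{2s}\,G)-f(x)\le\min\{1,2s/r^2\}$. By \eqref{eq:lap}, $Pf\le f+8\eta r^{-\alpha}$. Therefore
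\[
\rho_k(f)\le\lambda^2r^{-2}+8k\eta r^{-\alpha}\le(\lambda^2+8k\eta)\,r^{-\alpha},
\]
whereas $\pi(f)\ge cr^{-\nu}$. The same choice of $r$ finishes the proof.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:gauss}]
Let $r\ge1$ and $R=r\sqrt d$. We predict $f(X)$ from $Y$ after subtracting the mean effect of the noise:
\[
f(x):=\phi\big(|x|^2/R^2\big),\qquad g(y):=\phi\big((|y|^2-2\eta d)/R^2\big).
\]
Then $g(Y)=\phi((|X|^2+W)/R^2)$, where $W=2\br{X,Z_\eta}+|Z_\eta|^2-2\eta d$. Standard Gaussian and chi-square moment bounds, together with $\eta d\le R^2$, give for each integer $l\ge1$
\[
\E[W^{2l}\,|\,X]\le C_l\,(\eta|X|^2+\eta^2d)^l\le C_l\,\eta^l\,(|X|^2+R^2)^l .
\]
We bound $\E[(f(X)-g(Y))^2|X]$ in three regions.
\begin{itemize}[leftmargin=0.2in,itemsep=0pt]
\item If $|X|^2\le R^2/2$, then $f(X)=g(Y)$ unless $W>R^2/2$. This gives the bound $C_l'(\eta/R^2)^l$.
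\item If $R^2/2<|X|^2\le4R^2$, then $|f(X)-g(Y)|\le|W|/R^2$. This gives $C\eta/R^2$.
\item If $|X|^2>4R^2$, then $f(X)=g(Y)$ unless $|W|>|X|^2/2$. This again gives $C\eta/R^2$.
\end{itemize}
Take $l=1+\lceil\nu/2\rceil$, so that $(\eta/R^2)^{l-1}\le r^{-\nu}$. By \eqref{eq:tail}, $\cD(f)\le C\eta\,r^{-\nu}/(dr^2)$. For an $M$-warm central start and $r\ge\lambda$, Lemma~\ref{lem:test}(b) yields
\begin{equation}\label{eq:gl}
\rho_k\big(|x|^2\ge2R^2\big)\le CM\,\frac{k\eta}{dr^2}\,r^{-\nu}.
\end{equation}
The target gives this set mass at least $cr^{-\nu}$. Choosing $r=C(1+k\eta/d)^{1/2}$ with $C$ large proves the bound.

Finally, let $\pi=\pi_\nu$ and let the start be arbitrary in $B_{\lambda\sqrt d}$. The joint density of $(|X|,|Y|)$ has the form $w_1(a)w_2(b)h(ab)$. Here $h(s)=\sum_ic_is^{2i}$, with $c_i\ge0$, is the spherical average of $e^{s\theta_1/(2\eta)}$. For $a\le a'$ and $b\le b'$,
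\[
h(ab)h(a'b')-h(ab')h(a'b)=\sum_{i<l}c_ic_l\,(a^{2i}a'^{2l}-a^{2l}a'^{2i})(b^{2i}b'^{2l}-b^{2l}b'^{2i})\ge0 .
\]
So both radial conditional laws have monotone likelihood ratios, and $Q$ and $Q^*$ preserve nondecreasing functions of the radius. The left side of \eqref{eq:gl} therefore does not decrease if we replace the start by $\pi$ conditioned on a shell $\{\lambda\sqrt d\le|x|\le\lambda'\sqrt d\}$. By \eqref{eq:tail}, this shell has mass at least $c$ when $\lambda'$ is a large enough constant. The new start is warm and central, so \eqref{eq:gl} applies to it.
\end{proof}

\end{document}
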